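\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\hH}{\widehat H}
\newcommand{\e}{\varepsilon}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}
\title{Redundant Picard--Fuchs system via companion matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Novikov--Yakovenko theorem on a
Picard--Fuchs system with explicitly bounded coefficients for Abelian
integrals. The inductive division by the differential of the Hamiltonian
is replaced by a closed formula, in which two companion matrices are
substituted into a polynomial. The formula gives a somewhat better bound,
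optimal up to a factor cubic in the degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Abelian integrals, Picard--Fuchs systems and the size of their
coefficients}

This paper gives a new proof of the main theorem of Novikov and Yakovenko
\cite[Theorem~2]{NY}, with its original hypotheses and a smaller constant.
The matrices of the Picard--Fuchs system are written down explicitly, and
estimating them amounts to summing one geometric progression. The only
external fact used is the Gelfand--Leray formula.

\subsection{The Novikov--Yakovenko theorem}
Let $H\in\C[x,y]$ have degree $n+1\ge2$. Integrals of polynomial 1-forms
over cycles on the curves $\{H=t\}$ are called \emph{Abelian integrals}.
Their zeros govern, to the first order, the birth of limit cycles in
perturbations of Hamiltonian vector fields. One way to count these zeros
is to use a differential system for the integrals, provided that the size
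of its coefficients is known.

Such a system was constructed in \cite{NY} for \emph{balanced}
Hamiltonians (Definition~\ref{def:bal} below). A generic level curve has
only $n^2$ independent cycles, but the system is written for a redundant
column $I$ of $\nu=n(2n-1)$ integrals of monomial forms. The theorem
asserts that for suitable constant matrices $A,B$
\begin{equation}\label{eq:NY}
 (t-A)\dot I=BI,\qquad \|A\|+\|B\|\le 6n(n+1)^{n+1}.
\end{equation}

\subsection{Derivations based on repeated division}
The proof in \cite{NY} rests on a lemma on bounded division. One first
learns to divide 2-forms of any degree by the principal homogeneous part
of $dH$. An induction on the degree, keeping track of the norms of ratios
and remainders, turns this into division by $dH$ itself. The lemma is then
applied to forms of degree up to $3n$.

Yakovenko \cite{Y} extended the inductive procedure to
semiquasihomogeneous polynomials depending on parameters. Novikov \cite{N}
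obtained a system of the minimal size $n^2$ from the structure of the
Petrov module; it is less explicit, and its matrix $B$ may depend on $t$.
Division with remainder also underlies the system used by Binyamini,
Novikov and Yakovenko \cite[Appendix~A]{BNY} for the first explicit
uniform bound on the number of zeros. For the present state of that
problem see the preprint \cite{DLS}. We know of no earlier proof of
\eqref{eq:NY} that avoids the inductive division.

\subsection{Substitution instead of division: the main result}
We show that no division algorithm is needed. Multiply the basic monomials
by $x$ and by $y$. The definition of a balanced Hamiltonian immediately
expresses the products, modulo the gradient ideal, by two matrices $X,Y$.
Up to a diagonal conjugacy, the required matrix is
\begin{equation}\label{eq:intro}
 A=g(X,Y),\qquad\text{where}\quad g=H-\frac{xH_x+yH_y}{n+1},
\end{equation}
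and $B$ is read from a telescoping sum for $g(x,y)-g(X,Y)$. This gives
\eqref{eq:NY} with the constant $3(2n-1)^2n^n$ (Theorem~\ref{thm:main}).

The idea is illustrated in \S\ref{sec:hyp}. The complete proof occupies
\S\ref{sec:main} and is independent of the other sections. In
\S\ref{sec:acc} we examine how accurate the bound is.

\subsection{Origin of the ingredients}
The redundant collection of forms, the normalization of $H$, the use of
the Euler identity to dispose of the principal part, and the passage from
an identity between forms to a differential system all come from
\cite{NY}. For the minimal system, $A$ is known to be the matrix of
multiplication by $H$ modulo the gradient ideal \cite{N}. Matrices like
$X,Y$ are familiar in computer algebra as \emph{formal multiplication
matrices}, see \cite{M} and \cite[\S6.4]{KR}, and the telescoping identity
is classical. What we add is the observation that these matrices, commuting
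or not, produce both the redundant system and its bounds.

\section{Companion matrix in the hyperelliptic case}\label{sec:hyp}

Let $H=\frac12y^2+p(x)$, with $p'$ monic of degree $n$. Put
$m=(1,x,\dots,x^{n-1})^T$ and $e=(0,\dots,0,1)^T$. The usual companion
matrix $X$ of $p'$ is defined by $(x-X)m=p'(x)\,e$. Hence
\[
 (x^a-X^a)\,m=p'(x)\sum_{s=0}^{a-1}x^{a-1-s}X^se .
\]
Thus the remainders of $x^am$ modulo $p'$ are $X^am$, and the ratios are
equally explicit. The polynomial $g=p-xp'/(n+1)$ has degree $\le n$ and
$H-g=\frac x{n+1}H_x+\frac y2H_y$. So $(H-g(X))\,m$ is an explicit
combination of $H_x$ and $H_y$, which is the kind of identity that leads
to a Picard--Fuchs system.

This computation never uses independence of the monomials modulo $p'$.
It can therefore be repeated for a redundant set of monomials in two
variables.

\section{Closed formula for the redundant system}\label{sec:main}

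\subsection{Forms, degrees and norms}
All forms are polynomial forms on $\C^2$. The \emph{degree} of a $k$-form
is $k$ plus the largest degree of its coefficients. Its \emph{norm}
$\|\cdot\|$ is the sum of the moduli of the coefficients of all its
monomials. Checking on monomials, we see that
\begin{equation}\label{eq:norms}
 \|\alpha\wedge\beta\|\le\|\alpha\|\,\|\beta\|,\qquad
 \|df\|\le r\,\|f\|,\qquad \|d\alpha\|\le(r-1)\,\|\alpha\|
\end{equation}
for 1-forms $\alpha,\beta$ and a polynomial $f$ with
$\deg\alpha,\deg f\le r$.

For a matrix $M$ and a column $\theta$ of forms we write
\[
 \|M\|=\max_j\sum_i|M_{ij}|,\qquad |M|=\max_i\sum_j|M_{ij}|,\qquad
 |\theta|=\max_i\|\theta_i\| .
\]
The first norm is the one in \eqref{eq:NY}. The other two are convenient
for the proof, since $|MN|\le|M|\,|N|$ and $|M\theta|\le|M|\,|\theta|$.

Integrals are taken over an arbitrary continuous family of cycles on
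nonsingular curves $\{H=t\}$. The \emph{Gelfand--Leray formula}
\cite[\S10.2]{AGV} says that for 1-forms $\alpha,\beta$
\begin{equation}\label{eq:GL}
 d\alpha=dH\wedge\beta\quad\Longrightarrow\quad
 \frac d{dt}\oint\alpha=\oint\beta .
\end{equation}

\subsection{Balanced Hamiltonians and basic forms}
Write $H=\hH+h$, where $\hH$ is homogeneous of degree $n+1$ and
$h=\sum_{a+b\le n}h_{ab}x^ay^b$.

\begin{Def}[\cite{NY}]\label{def:bal}
The Hamiltonian is \emph{quasimonic} if each homogeneous polynomial $f$ of
degree $2n-1$ equals $u\hH_x+v\hH_y$ for some homogeneous $u,v$ of degree
$n-1$ with $\|u\|+\|v\|\le\|f\|$. It is \emph{balanced} if, in addition,
$\|h\|\le1$.
\end{Def}

In terms of forms, $f\,dx\wedge dy=d\hH\wedge(u\,dy-v\,dx)$, and the last
factor has degree $n$ and norm $\le\|f\|$.

Let $m=(m_1,\dots,m_\nu)^T$, $\nu=n(2n-1)$, list the monomials of degree
$\le2n-2$, and put $\Omega=m\,dx\wedge dy$. Any column of $\nu$ 2-forms of
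degree $\le2n$ equals $M\Omega$ for a unique constant matrix $M$, and
$|M\Omega|=|M|$.

For $m_i=x^ay^b$ let $\omega_i$ be either of the forms $x^{a+1}y^b\,dy$
and $x^ay^{b+1}\,dx$. Then
\begin{equation}\label{eq:ci}
 d\omega_i=c_i\Omega_i,\qquad 1\le|c_i|\le2n-1 .
\end{equation}

\subsection{Companion matrices and their products}
Let $H$ be balanced.

\begin{Lem}\label{lem:comp}
There are constant matrices $X,Y$ and columns $\xi,\eta$ of 1-forms of
degree $\le n$ such that
\[
 (x-X)\Omega=dH\wedge\xi,\qquad (y-Y)\Omega=dH\wedge\eta,\qquad
 |X|,|Y|\le n,\qquad|\xi|,|\eta|\le1 .
\]
\end{Lem}

\begin{proof}
If $\deg m_i<2n-2$, then $x\Omega_i$ is one of the $\Omega_j$, and we take
$\xi_i=0$. Otherwise Definition~\ref{def:bal} gives
$x\Omega_i=d\hH\wedge\xi_i=dH\wedge\xi_i-dh\wedge\xi_i$ with
$\|\xi_i\|\le1$. The form $-dh\wedge\xi_i$ has degree $\le2n$ and norm
$\le n$; its coefficients make the $i$th row of $X$. The same applies to
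$y$.
\end{proof}

For $a+b\le n$ put
\begin{equation}\label{eq:theta}
 \theta_{ab}=\sum_{s=0}^{a-1}x^{a-1-s}y^b\,X^s\xi
 +\sum_{s=0}^{b-1}y^{b-1-s}\,X^aY^s\eta .
\end{equation}

\begin{Lem}\label{lem:tel}
The forms in the column $\theta_{ab}$ have degree $\le2n-1$, and
\[
 (x^ay^b-X^aY^b)\,\Omega=dH\wedge\theta_{ab},\qquad
 |d\theta_{ab}|\le2(n^{a+b}-1).
\]
\end{Lem}

\begin{proof}
Wedging with $dH$ replaces $\xi,\eta$ in \eqref{eq:theta} by
$(x-X)\Omega$, $(y-Y)\Omega$. The two sums then telescope to
$(x^ay^b-y^bX^a)\Omega$ and $(y^bX^a-X^aY^b)\Omega$, which proves the
identity. The terms of \eqref{eq:theta} have degree
$\le a+b-1+n\le2n-1$, and their norms are at most $1,n,\dots,n^{a+b-1}$ in
turn. By \eqref{eq:norms},
$|d\theta_{ab}|\le(2n-2)(1+n+\dots+n^{a+b-1})=2(n^{a+b}-1)$.
\end{proof}

\subsection{The system and the bounds}

\begin{Thm}\label{thm:main}
For every balanced Hamiltonian $H$ of degree $n+1$ there are constant
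$\nu\times\nu$-matrices $A,B$ such that the integrals $I_i=\oint\omega_i$
over any continuous family of cycles satisfy
\[
 (t-A)\dot I=BI,\qquad
 \|A\|+\|B\|\le3(2n-1)^2n^n<6n(n+1)^{n+1}.
\]
\end{Thm}

\begin{proof}
1. \emph{The formula.} Put $\lambda_k=1-\frac k{n+1}$ and
$\rho=(x\,dy-y\,dx)/(n+1)$. By the Euler identity the polynomial $g$ from
\eqref{eq:intro} equals $\sum\lambda_{a+b}h_{ab}x^ay^b$, and
$(H-g)\Omega=dH\wedge m\rho$. Adding the identities of
Lemma~\ref{lem:tel} with the coefficients $\lambda_{a+b}h_{ab}$, we get
\begin{equation}\label{eq:main}
\begin{gathered}
 (H-A_0)\,\Omega=dH\wedge\theta,\\
 A_0=\sum\lambda_{a+b}h_{ab}\,X^aY^b,\qquad
 \theta=m\rho+\sum\lambda_{a+b}h_{ab}\,\theta_{ab}.
\end{gathered}
\end{equation}
Since $\theta$ has degree $\le2n$, we have $d\theta=B_0\Omega$ for a
constant matrix $B_0$.

2. \emph{The system.} Let $\sigma_i=\omega_i/c_i$, so that
$d\sigma=\Omega$, and let $J=\oint\sigma$. The forms $\theta-B_0\sigma$
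are closed on $\C^2$, hence $\oint\theta=B_0J$. By \eqref{eq:main},
$d\bigl((H-A_0)\sigma\bigr)=dH\wedge(\sigma+\theta)$. Now \eqref{eq:GL}
gives $\frac d{dt}\bigl((t-A_0)J\bigr)=J+B_0J$, that is,
$(t-A_0)\dot J=B_0J$. Thus $I$ satisfies the required system with
$A=CA_0C^{-1}$ and $B=CB_0C^{-1}$, where $C=\operatorname{diag}(c_i)$.

3. \emph{The bounds.} For $0\le k\le n$ we have
\[
 \lambda_kn^k\le n^{n-1},\qquad \lambda_k(n^k-1)\le n^{n-1}-1 .
\]
For $k<n$ use $\lambda_k\le1$; for $k=n$ use $\lambda_n=\frac1{n+1}$ and
$n\le n^{n-1}$. Also $d(m_i\rho)=\frac{\deg m_i+2}{n+1}\,\Omega_i$ has
norm $\le2$. As $\sum|h_{ab}|\le1$, the two lemmas yield
\[
 |A_0|\le n^{n-1},\qquad |B_0|=|d\theta|\le2+2(n^{n-1}-1)=2n^{n-1}.
\]
There are $\nu$ rows, and by \eqref{eq:ci} conjugation by $C$ multiplies
the modulus of each entry by at most $2n-1$. So the moduli of \emph{all}
entries of $A$ and $B$ add up to at most
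\[
 \nu\,(2n-1)\cdot3n^{n-1}=3(2n-1)^2n^n<12n^{n+2}<6n(n+1)^{n+1},
\]
where the last step is the inequality $(1+\frac1n)^{n+1}>2$.
\end{proof}

\begin{Rem}
The computation in the January 2000 version of \cite{NY} ends with the
estimate $6(n+1)^{n+2}$ for the ratio and remainder in each row, whereas
the norm in \eqref{eq:NY} is taken over columns. Since we bound the sum of
all entries, Theorem~\ref{thm:main} gives \eqref{eq:NY} exactly as stated,
for either choice of the norm.
\end{Rem}

\section{Dependence of the bound on lower order terms and on the
degree}\label{sec:acc}

\subsection{Hamiltonians that are not balanced}
The formula \eqref{eq:main} does not depend on the size of $h$. So the
general quasimonic case (cf.\ \cite[Corollary~2]{NY}) requires no
rescaling of the variables or the forms.

\begin{Cor}
If $H$ is quasimonic and $\|h\|\le c$ with $c\ge1$, then the same
integrals satisfy a system $(t-A)\dot I=BI$ with
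$\|A\|+\|B\|\le3(2n-1)^2n^nc^{n+1}$.
\end{Cor}

\begin{proof}
Lemma~\ref{lem:comp} now holds with $|X|,|Y|\le nc$. This multiplies the
bounds for $|X^aY^b|$ and $|d\theta_{ab}|$ by at most $c^n$. One more
factor $c$ comes from $\sum|h_{ab}|$.
\end{proof}

\subsection{The superexponential growth is unavoidable}
No derivation can improve Theorem~\ref{thm:main} by more than a factor of
order $n^3$.

\begin{Ex}
For $n\ge2$ let $H=(x^{n+1}+y^{n+1})/(n+1)-x^n$. It is balanced, because
each monomial of degree $2n-1$ is divisible by $x^n$ or $y^n$. We claim
that the critical value $t_0=H(n,0)=-n^n/(n+1)$ is an eigenvalue of $A$ in
\emph{every} system $(t-A)\dot I=BI$ valid for all cycles. Consequently
$\|A\|\ge n^n/(n+1)$.

Near $(n,0)$ make a holomorphic change $x=n+\kappa u+O(u^2)$,
$\kappa\ne0$, such that $H=t_0+u^2+y^{n+1}/(n+1)$. Take two distinct roots
$y_1,y_2$ of $y^{n+1}=n+1$. Let $\gamma$ be the cycle on the curve
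$u^2+y^{n+1}/(n+1)=1$ lying over the broken line $y_1,0,y_2$. Then
\[
 K=\oint_\gamma u\,dy=\pm2(y_2-y_1)\int_0^1\sqrt{1-s^{n+1}}\,ds\ne0 .
\]
For small $\e>0$ the map $(u,y)\mapsto(\e^{n+1}u,\e^2y)$ carries $\gamma$
to a cycle on the level $t=t_0+\e^{2n+2}$, over which
\[
 \oint x\,dy=(\kappa K+o(1))\,(t-t_0)^{(n+3)/(2n+2)} .
\]
Up to sign, this integral is a component of $I$. The exponent lies
strictly between $0$ and $1$, so $I$ does not extend holomorphically to
$t_0$. If $t_0-A$ were invertible, every solution would extend. This
proves the claim.
\end{Ex}

\end{document}
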